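\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{remark}
\newtheorem{oss}[prop]{Remark}
\newtheorem{ex}[prop]{Example}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}

\title{Determinants of even lattices without roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper studies which integers are the determinant of a definite even lattice without roots. Such lattices are ubiquitous in the theory of K3 surfaces, since the orthogonal complement of an ample class in the Picard lattice is one of them. Lower bounds for their determinants are a sphere packing problem, and Auel and Shaikh \cite{as} have used sphere packing to restrict the zeta functions of K3 surfaces over finite fields.

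Lower bounds in ranks up to $23$ are the subject of the recent paper \cite{dlb}, where a symmetry between the ranks $k$ and $24-k$ is observed \cite[Remark 1.2]{dlb}. In \cite[Remark 1.6]{dlb} the problem is raised of finding the exact set of determinants in each rank, together with the question whether the symmetry persists for these sets. There is a reason to expect it: a primitive sublattice of the Leech lattice and its orthogonal complement have the same determinant, and neither has roots.

We show that the symmetry does not persist, and we compute the sets in the three highest ranks. The main tool is the embedding of a lattice in a Niemeier lattice by means of Nikulin's discriminant forms \cite{nik}. This technique is familiar from the work of Nishiyama \cite{nis} and Kond\=o \cite{kon}, and it is also used in \cite[Section 2]{dlb}. The use of mass formulas for large determinants is suggested in \cite[Remark 1.6]{dlb}.

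\subsection*{Overview of the results}

\begin{defn}
A root of a positive definite even lattice is a vector of square $2$, and the lattice is \emph{rootless} if it has none. We let $\D_k$ be the set of determinants of rootless positive definite even lattices of rank $k$.
\end{defn}

We prove that
\begin{align*}
\D_{23}&=\{4,6,8,\dots\},\\
\D_{22}&=\{d>0:\ d\equiv0,3 \bmod 4\}\setminus\{3,4,7,8,11,19,43\},\\
\D_{21}&=\{2\Delta:\ \Delta\in\Z_{>0}\setminus\E\},
\end{align*}
where
\[
\E=\{1,2,\dots,15\}\cup\{17,19,20,21,23,26,29,31,35,39,41,47,49\}.
\]
These are Theorems \ref{thm:22} and \ref{thm:21}. They imply $\D_1=\D_{23}$, but
\[
\D_2\subsetneq\D_{22},\qquad \D_3\subsetneq\D_{21}.
\]
More precisely $\D_{22}\setminus\D_2=\{67,163\}$ and $118\in\D_{21}\setminus\D_3$, see Corollary \ref{cor:sym}. This answers the question on symmetry in the negative. The problem of computing all the sets $\D_k$ is solved only in part: we do not determine $\D_k$ for $3\leq k\leq20$. None of the proofs requires a computer.

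\subsection*{Structure of the paper}

Section \ref{sec:lat} collects the lattice theory we need, all of it classical. Section \ref{sec:ex} constructs rootless lattices of ranks $21$ and $22$ inside two Niemeier lattices. Section \ref{sec:obs} excludes the exceptional determinants. Section \ref{sec:main} contains the classification.

\subsection*{Notations}

Lattices are even and positive definite unless otherwise stated. We write $(x,y)$ for the pairing and $x^2$ for $(x,x)$. The discriminant group $K^\vee/K$ is denoted by $A_K$, its quadratic form by $q_K$, and the least number of generators of its $p$-part by $l_p(K)$. For a lattice of rank $3$ or $21$ we write the determinant as $2\Delta$.

A \emph{word} is a subset of $\{1,\dots,24\}$ belonging to the binary Golay code. Words have $0$, $8$, $12$, $16$ or $24$ elements, and are closed under complement and symmetric difference. Words of size $8$ and $12$ are octads and dodecads. The existence of the words we use follows from the $5$-transitivity of $M_{24}$ and the description of the stabilizer of an octad \cite[Chapter 10]{cs}.

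\section{Lattice theory}\label{sec:lat}

Here we recall how a lattice is embedded in a Niemeier lattice, that is, an even unimodular lattice of rank $24$, and how the roots of the latter are distributed.

\subsection{Discriminant forms and embeddings}

An even unimodular lattice over $\Z_2$ has even rank, so $l_2(K)$ has the parity of the rank of $K$. In particular the determinant is even in odd rank. In rank $2m$ we have $(-1)^m\det K\equiv0,1 \bmod 4$.

\begin{lem}[{special case of \cite[Theorem 1.12.2]{nik}}]\label{lem:nik}
Let $K$ have rank $k<24$, and suppose the following hold:
\begin{itemize}
\item $l_p(K)<24-k$ for every odd prime $p$.
\item Either $l_2(K)<24-k$, or $l_2(K)=24-k$ and $q_K$ has an orthogonal summand of order $2$.
\end{itemize}
Then $K$ embeds primitively in a Niemeier lattice.
\end{lem}

A primitive sublattice of a unimodular lattice has the same discriminant group as its orthogonal complement. For our constructions primitivity will be irrelevant:

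\begin{lem}\label{lem:imprim}
If $d\in\D_k$, then $j^2d\in\D_k$ for all $j\geq1$. If $C$ is a sublattice of rank $24-k$ of a Niemeier lattice and no root is orthogonal to $C$, then $\det C\in\D_k$.
\begin{proof}
For the first claim take a sublattice of index $j$. For the second, $C^\perp$ is rootless of determinant $\det C/j^2$, where $j$ is the index of $C$ in its saturation.
\end{proof}
\end{lem}

\subsection{Niemeier lattices}

The only rootless Niemeier lattice is the Leech lattice $\Lambda$. For the others we have the following result of Venkov.

\begin{lem}[{\cite[Chapter 18]{cs}}]\label{lem:venkov}
Let $N\neq\Lambda$ be a Niemeier lattice with root system $\Phi$. All components of $\Phi$ have the same Coxeter number $h$, we have $|\Phi|=24h$, and
\[
\sum_{\alpha\in\Phi}(\alpha,x)^2=2h\,x^2\qquad\text{for all }x\in N\otimes\mathbb{R}.
\]
\end{lem}

Taking for $x$ a root $r$, we see that $4h-6$ roots are not orthogonal to $r$ and $20h+6$ are.

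For $h=3$ we have $\Phi=A_2^{12}$, and the glue code is the ternary Golay code, whose minimal weight is $6$. For $h=2$ we have $\Phi=A_1^{24}$, and the lattice is
\[
N_0=\{x\in\Z^{24}:\ \{i: x_i\text{ odd}\}\text{ is a word}\},\qquad (x,y)=\tfrac12\textstyle\sum x_iy_i,
\]
with roots $\pm2e_i$. The Leech lattice consists of the $x\in\Z^{24}$ such that, for some $m\in\{0,1\}$, all $x_i\equiv m\bmod2$, the set $\{i:x_i\equiv m+2\bmod4\}$ is a word, and $\sum x_i\equiv4m\bmod8$. Its pairing is $\frac18\sum x_iy_i$. See \cite[Chapters 4 and 16]{cs}.

\begin{lem}\label{lem:weyl}
Let $\Psi$ be an ADE root system of rank at most $s$ with $n$ roots and Weyl vector $\rho$. If $(x,\alpha)$ is a nonzero integer for all $\alpha\in\Psi$, then
\[
x^2\geq\rho^2\geq\frac{n(n+s)}{12s}.
\]
\begin{proof}
Choose the positive roots by the sign of $(x,\alpha)$. The projection of $x$ to the span of $\Psi$ is $\rho+\lambda$ with $\lambda$ dominant, so $x^2\geq\rho^2$. If the components have ranks $s_j$ and $n_j$ roots, the Freudenthal--de Vries formula reads $12\rho^2=\sum(n_j+n_j^2/s_j)$. We conclude by the Cauchy--Schwarz inequality.
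\end{proof}
\end{lem}

\subsection{Ternary lattices}

\begin{lem}\label{lem:tern}
There is no rootless lattice of rank $3$ and determinant $2\Delta$ with $\Delta\in\E\cup\{59\}$.
\begin{proof}
Take a Minkowski reduced basis with Gram matrix
\[
\begin{pmatrix}2a&t&s\\t&2b&r\\s&r&2c\end{pmatrix},\qquad 2\leq a\leq b\leq c,\quad 0\leq t\leq a .
\]
We have $|s|\leq a$, $|r|\leq b$ and $|s-r|\leq a+b-t$. By the classical inequality of Gauss and Seeber the product of the diagonal entries is at most twice the determinant, so $2abc\leq\Delta\leq59$. Hence $(a,b)$ is $(2,2)$ or $(2,3)$, or $a=b=c=3$.

We have $\Delta=Dc-\nu$, where $D=4ab-t^2$ and $\nu=bs^2-tsr+ar^2$. In the first two cases the possible values are the following.
\[
\begin{array}{|c|c|l|}
\hline
(a,b)&D&\nu\\\hline
(2,2)&12&0,2,6,8\\
&15&0,2,3,5,8,12\\
&16&0,2,4,8,10,16\\\hline
(2,3)&20&0,2,3,7,8,10,12,15,18\\
&23&0,2,3,4,6,8,9,12,13,16,18,24\\
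&24&0,2,3,5,8,11,12,14,18,20,21,30\\\hline
\end{array}
\]
The resulting even values $\Delta\leq26$ are $16,18,22,24$. The odd values $\Delta\leq59$ are $25,27,33,37,43,45,51,53,55,57$.

If $a=b=c=3$, then $\Delta\geq54$, so $\Delta=59$. From $\Delta=108+rst-3(r^2+s^2+t^2)$ we get $3\nmid rst$. Thus $|r|,|s|,|t|\leq2$ and $\Delta\geq64$, which is absurd.
\end{proof}
\end{lem}

\section{Examples of rootless lattices}\label{sec:ex}

In this section we exhibit sublattices of rank $2$ and $3$ of $\Lambda$ and of $N_0$ to which Lemma \ref{lem:imprim} applies. We say that $\Delta$ \emph{occurs} if $2\Delta\in\D_{21}$. The letter $j$ stands for an arbitrary nonnegative integer.

\subsection{Examples in the Leech lattice}

We use the vectors
\[
w=(-3,1^{23}),\qquad f=(5,1^{23}),\qquad a_{ik}=4(e_i+e_k),\qquad b_{ik}=4(e_i-e_k),
\]
of squares $4,6,4,4$. For a word $S$ and a subset $T\subset S$ of even size, let $g_{S,T}$ be equal to $2$ on $S\setminus T$, to $-2$ on $T$ and to $0$ elsewhere. We put $g_S=g_{S,\emptyset}$.

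\begin{lem}\label{lem:pad}
Let $G$ be the Gram matrix of at most three vectors of $\Lambda$, each of which is constant on a given set $U$ of coordinates.
\begin{enumerate}
\item If $|U|\geq8$, adding $4j$ to a diagonal entry of $G$ gives again a Gram matrix of vectors of $\Lambda$.
\item If $|U|\geq12$, the same holds for $G+4F$, where $F$ is any positive semidefinite symmetric integer matrix.
\end{enumerate}
\begin{proof}
Disjoint pairs in $U$ give vectors $b_{ik}$ of square $4$, orthogonal to each other and to the given vectors. Adding combinations of them, we can replace $G$ by $G+4F$ whenever $F$ is a sum of $\lfloor|U|/2\rfloor$ squares of integral linear forms. The first claim follows from Lagrange's theorem. The second follows from the theorem of Mordell and Ko \cite{mor,ko} that a positive definite form with integer matrix in $n\leq5$ variables is a sum of $n+3$ such squares, applied to $F$ modulo its kernel.
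\end{proof}
\end{lem}

\begin{ex}\label{ex:leech2}
Pairing one of $b_{12},a_{23},b_{23}$ with $w$ or $f$ gives the determinants $12,20,15,23,16,24$. By Lemma \ref{lem:pad} we can add $16j$ to each. Hence $\D_{22}$ contains all $d\geq12$ with $d\equiv0,4,7\bmod8$.

Let $S$ be a dodecad with $1\notin S$. The pair $f,g_S$ gives $27+24j$, and the pair $f,g_{S,T}$ with $|T|=4$ gives $35$. Hence $27,35,51\in\D_{22}$.
\end{ex}

\begin{ex}\label{ex:leech3}
Let $O$ be an octad with $O\cap\{1,2,3\}=\{1,2\}$, and let $S$ be a dodecad with $S\cap\{1,2,3\}=\{1\}$. The following values occur. The terms $30j$ come from Lemma \ref{lem:pad}, applied to the third vector.
\[
\begin{array}{|c|l||c|l|}
\hline
\Delta&\text{vectors}&\Delta&\text{vectors}\\\hline
16&b_{12},b_{23},b_{34}&27&w,g_O,a_{23}\\
18&a_{12},a_{23},w&25+30j&w,-g_O,a_{13}\\
24&b_{12},b_{23},b_{45}&37+30j&w,a_{23},g_S\\
32&b_{12},b_{34},b_{56}&43+30j&w,a_{23},g_{S,T}\ \ (|T|=2,\ 1\notin T)\\
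36&b_{23},b_{34},f&&\\\hline
\end{array}
\]
The value $50$ is given by $b_{12},f,g_{S',T}$, where $S'$ is a dodecad containing $1$ and $2$, and $|T|=6$, $2\in T$, $1\notin T$.
\end{ex}

\begin{ex}\label{ex:squares}
We show that $p^2$ occurs for $p=13,17,29,37,41,53,61,73$.

Let $z$ be equal to $2$ on seven points of $O$, including the point $2$, to $-2$ on the eighth, to $4$ on three points outside $O\cup\{3\}$, and to $0$ elsewhere. Let $x$ be equal to $-3$ on these three points and on four more points outside $O\cup\{3\}$, and to $1$ elsewhere. The Gram matrix of $a_{23},x,z$ is
\[
\begin{pmatrix}4&1&1\\1&10&-3\\1&-3&10\end{pmatrix},
\]
with determinant $2\cdot13^2$.

The vectors $w,-g_O,a_{13}$ are constant on $15$ coordinates. Their Gram matrix is $5I-J$, where $J$ is the matrix of ones. By Lemma \ref{lem:pad} we obtain $5I-J+4j(3I-J)$, whose determinant is $2(5+12j)^2$. This gives $p=17,29,41,53$. The same lemma gives
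\[
\begin{pmatrix}4&-1&-1\\-1&28&-9\\-1&-9&28\end{pmatrix},\quad
\begin{pmatrix}36&-25&7\\-25&36&7\\7&7&20\end{pmatrix},\quad
\begin{pmatrix}40&-33&-5\\-33&40&-5\\-5&-5&28\end{pmatrix},
\]
with determinants $2\cdot37^2$, $2\cdot61^2$ and $2\cdot73^2$.
\end{ex}

\subsection{Examples in the lattice $N_0$}

Let $r=2e_{24}\in N_0$, and write $x\cdot y=\sum_{i\leq23}x_iy_i$. The lattice spanned by $r,x$ has determinant $x\cdot x$. The lattice spanned by $r,x,y$ has determinant $2\Delta$, where
\begin{equation}\label{eq:cb}
4\Delta=(x\cdot x)(y\cdot y)-(x\cdot y)^2=\sum_{i<k\leq23}\det(u_i,u_k)^2,\qquad u_i=(x_i,y_i).
\end{equation}
The orthogonal complement is rootless if and only if $x_i\neq0$, respectively $u_i\neq0$, for all $i\leq23$.

In the examples we only describe the first $23$ coordinates. The last one is $0$ or $1$, as required by the Golay code. Every integer $3+8j$ is a sum of three odd squares, so three entries equal to $1$ can be changed to raise a sum of squares by $8j$.

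\begin{ex}\label{ex:n2}
Take a dodecad containing $24$. Let $x$ be odd on it and equal to $2$ elsewhere. Then $x\cdot x$ takes all the values $59+8j$, which therefore lie in $\D_{22}$. For instance
\[
x=(3,1^{10},2^{12})\quad\text{and}\quad x=(9,5,1^9,2^{12})
\]
give rootless lattices of rank $22$ and determinants $67$ and $163$.
\end{ex}

\begin{ex}\label{ex:tworoots}
Let $y=2e_{23}$. Let $x$ be odd on a word having $n$ elements among the first $22$ coordinates, and equal to $2$ elsewhere. Then $\Delta=88-3n+8j$. For $n=22,16,15,12,11,10$ we find that
\[
22+8j,\quad40+8j,\quad43+8j,\quad52+8j,\quad55+8j,\quad58+8j
\]
occur.
\end{ex}

\begin{ex}\label{ex:split}
A word and its complement cut $\{1,\dots,23\}$ into sets $A$ and $B$, and we can take $n=|A|$ to be $7$, $8$, $11$ or $12$. Let $x$ be the indicator function of $A$. Let $y$ be odd on $B$, equal to $2$ on $t$ points of $A$, and zero on the rest of $A$. We obtain
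\[
\Delta=\tfrac14n(23-n)+t(n-t)+2nj,\qquad0\leq t\leq n.
\]
In particular the following values occur.
\begin{itemize}
\item For $n=7$: $28$, $34$ and $42$.
\item For $n=8$: $37+16j$ and $45+16j$.
\item For $n=12$: $44$, $33+24j$ and $65+24j$.
\item For $n=11$: $33,43,51,57,61,63$, each increased by $22j$.
\end{itemize}
The last item includes every odd $\Delta\geq63$ with $\left(\frac{\Delta}{11}\right)\neq1$.
\end{ex}

\begin{ex}\label{ex:seven}
Let $O$ be an octad containing $24$, and let $x$ be the indicator function of $A=O\setminus\{24\}$. Let the restriction of $y$ to $A$ be one of
\[
(1,1,1,-1,0^3),\quad(1,1,1,-1,2,0^2),\quad(1,0^6),\quad(1,-1,0^5).
\]
In the first two cases we let $y$ be odd on a word of size $16$ meeting $O$ in four points. In the last two we let it be odd on a dodecad meeting $O$ in two points. We put $y_i=2$ at the remaining points outside $O$. The sum of the squares of $y$ outside $O$ can then be any number $28+8j$, respectively $34+8j$. We obtain $\Delta=55,59,61,63$, each increased by $14j$. Thus every odd $\Delta\geq63$ with $\left(\frac{\Delta}{7}\right)\neq1$ occurs.
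\end{ex}

\begin{ex}\label{ex:prod}
Take $A,B$ as in Example \ref{ex:split}, with $|A|=11$. Let $a\geq11$ satisfy $a\equiv3\bmod8$, and let $m\geq3$ be odd. Choose $x$ odd on $A$ and zero on $B$, with $x\cdot x=a$ and $x_i=1$ for some $i$. Choose $y$ odd on $B$ with sum of squares $4m$ there, with $y_i=2t$, and zero on the rest of $A$. Then
\[
\Delta=am+(a-1)t^2.
\]
So $p^2$ occurs for $p\equiv3\bmod8$, $p\geq11$. Taking $a=19$ and
\[
(m,t)=(139,0),\ (133,3),\ (109,9),\ (181,7),\ (259,6),
\]
we see that $2641,2689,3529,4321,5569$ occur.

Now let $|A|=15$, and let $p\geq23$ satisfy $p\equiv7\bmod8$. Choose $x$ odd on $A$ and zero on $B$, with $x\cdot x=p$. Let $z$ be zero on $A$, with five entries $2$ and three odd entries on $B$, and with $z\cdot z=p$. With $y=2z$ we get $\Delta=p^2$.
\end{ex}

\section{Excluded determinants}\label{sec:obs}

We now prove that the exceptional determinants do not appear. In each case the orthogonal complement in a Niemeier lattice is forced to contain a root, and we proceed according to the Coxeter number.

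\subsection{Rank $22$}

\begin{prop}\label{prop:22}
None of $3,4,7,8,11,19,43$ lies in $\D_{22}$.
\begin{proof}
Let $K$ be rootless of rank $22$, with determinant $d$ in this list. We check that Lemma \ref{lem:nik} applies. This is clear for odd $d$. For $d=8$ we have $A_K=\Z/2\times\Z/4$, and $q_K$ splits accordingly. For $d=4$ we have $A_K=(\Z/2)^2$. The two indecomposable forms on this group have signatures $0$ and $4$ modulo $8$, whereas $q_K$ has signature $6$, so $q_K$ splits.

Thus $K=C^\perp$ in a Niemeier lattice $N$, with $C$ binary of determinant $d$. The only reduced binary form of discriminant $-d$ is the principal one, so $C$ has a basis $r,x$ with $r$ a root. The projection of $x$ to $r^\perp$ has square $d/2$, and it pairs nontrivially with all $20h+6$ roots orthogonal to $r$.

If $h\geq4$, Lemma \ref{lem:weyl} gives $d/2\geq86\cdot109/276>33$. If $h=3$, these roots form $A_2^{11}$ and $d/2\geq\rho^2=22$. If $h=2$, then $d=x\cdot x$ is a sum of $23$ nonzero squares. Either all are odd, and $d\geq23$, $d\equiv7\bmod8$, or at least seven are even, and $d\geq44$. Each case is a contradiction.
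\end{proof}
\end{prop}

\subsection{Rank $21$}

\begin{prop}\label{prop:21}
No $\Delta\in\E$ occurs.
\end{prop}

The proof takes the rest of this section. Suppose that $K$ is rootless of rank $21$ and determinant $2\Delta$, with $\Delta\in\E$. We will often use that $\Delta\leq49$, and that $\Delta$ is odd if $\Delta>26$.

\begin{lem}\label{lem:emb}
The lattice $K$ embeds primitively in a Niemeier lattice.
\begin{proof}
We have $l_p(K)\leq2$ for odd $p$, and $l_2(K)\in\{1,3\}$. If the $2$-part of $A_K$ is $(\Z/2)^3$, it has an orthogonal summand of order $2$. So Lemma \ref{lem:nik} applies unless $\Delta=8$ and $q_K$ is the sum of an indecomposable form on $(\Z/2)^2$ and a form on $\Z/4$.

In that case each summand contains an element of order $2$ on which $q_K$ is $1$ modulo $2$. Their sum is isotropic, so $K$ has index $2$ in an even lattice $K'$ of determinant $4$. As $l_2(K')=1$, the lattice $K'$ is the complement, in some Niemeier lattice, of the unique ternary lattice of determinant $4$, namely $A_3$. The root system of this Niemeier lattice is $A_{24}$ or $D_{24}$, or has a second component with $h\geq4$. In all cases $K'$ contains roots $\alpha,\beta,\alpha+\beta$. One of the three lies in $K$, which is absurd.
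\end{proof}
\end{lem}

Write $K=C^\perp\subset N$, with $C$ ternary of determinant $2\Delta$. By Lemma \ref{lem:tern}, $C$ contains a root $r$. Let $x\mapsto\bar x$ be the orthogonal projection to $r^\perp$. Then $\bar C$ is a binary lattice, not necessarily integral, of determinant $\Delta$. For $x,y\in C$ we have $2(\bar x,\bar y)\in\Z$ and $2\bar x^2\equiv0,3\bmod4$.

Choose a basis $r,y,x$ of $C$ such that $\bar y,\bar x$ is a reduced basis of $\bar C$ and $(y,r)\in\{0,1\}$. Put $m=\bar y^2$. If $m>6$, then
\[
4\Delta=nn'-s^2,\qquad15\leq n\leq n',\quad n,n'\equiv0,3\bmod4,\quad|2s|\leq n,
\]
and the only solutions with $\Delta\leq49$ have $\Delta=44$ or $48$. Therefore
\[
m\in\{\tfrac32,\,2,\,\tfrac72,\,4,\,\tfrac{11}2,\,6\}.
\]
Let $\Psi$ be the system of roots orthogonal to $r$ and $y$, and let $\rho$ be its Weyl vector. Let $x'$ be the projection of $x$ to $\langle r,y\rangle^\perp$. No root of $\Psi$ is orthogonal to $x'$, so
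\begin{equation}\label{eq:main}
\Delta=m\,x'^2\geq m\rho^2.
\end{equation}

\begin{lem}\label{lem:h4}
The Coxeter number of $N$ is at most $3$.
\begin{proof}
The roots orthogonal to $r$ pair integrally with $\bar y$. By Lemma \ref{lem:venkov} at most $2hm$ of them pair nontrivially, so $|\Psi|\geq(20-2m)h+6$.

For $m=2$ the vector $y$ is a root, and we have the better bound $|\Psi|\geq24h-2(4h-6)$. For $m=\frac32$ the vectors $r,y$ span $A_2$. A root outside this $A_2$ pairs nontrivially with none or exactly two of $r,y,r-y$. Hence
\[
|\Psi|=24h-6-\tfrac32(4h-12)=18h+12.
\]
If $h\geq4$, then \eqref{eq:main} and Lemma \ref{lem:weyl} with $s=22$ give
\[
\begin{array}{|c|c|c|c|c|c|c|}
\hline
m&3/2&2&7/2&4&11/2&6\\\hline
|\Psi|\geq&84&76&58&54&42&38\\\hline
\Delta\geq&50&56&61&62&56&51\\\hline
\end{array}
\]
and this contradicts $\Delta\leq49$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:h3}
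The Coxeter number of $N$ is not $3$.
\begin{proof}
Number the components of $A_2^{12}$ from $0$ to $11$, with $r$ in the first one. Let $x_i,y_i\in A_2^\vee$ be the components of $x,y$. For $i\geq1$ we have $y_i^2=0$, $y_i^2=\frac23$ or $y_i^2\geq2$. The contribution of the $i$-th component to $\rho^2$ is respectively $2$, $\frac12$ or nonnegative, so it is at least $2-\frac94y_i^2$. Thus $\Delta\geq m(22-\frac94m)$, which exceeds $49$ for $\frac72\leq m\leq6$.

A vector of $A_2^\vee$ orthogonal to no root has square $2$, $8$ or at least $14$ if it lies in $A_2$. Otherwise it has square at least $\frac{14}3$.

Let $m=\frac32$. Then $\Delta=\frac32\sum_{i\geq1}x_i^2$. If the glue word of $x$ is nonzero, at least five of these $x_i$ lie outside $A_2$, and $\Delta\geq53$. If it is zero, then $\Delta$ is $33$, $42$ or at least $51$.

Let $m=2$. We may assume that the root $y$ lies in component $1$. If the glue word of $x$ is nonzero, at least four of $x_2,\dots,x_{11}$ lie outside $A_2$, and $\Delta>61$. If it is zero, then
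\[
\Delta=3(s^2+t^2)+2\sum_{i\geq2}x_i^2
\]
for some integers $s,t$. So $\Delta$ is $40$, $43$, $46$ or at least $52$. None of these values is in $\E$.
\end{proof}
\end{lem}

\begin{lem}\label{lem:h2}
The Coxeter number of $N$ is not $2$.
\begin{proof}
We may take $N=N_0$ and $r=2e_{24}$, so that \eqref{eq:cb} holds with $u_1,\dots,u_{23}$ nonzero. We call these vectors rows. From now on $\bar y,\bar x$ need not be reduced.

Divide the $24$ coordinates according to the class of $u_i$ modulo $2$. Let $Z$ correspond to the zero class and $P_1,P_2,P_3$ to the others. The union of any two of the $P_i$ is a word. Rows in different sets $P_i$ have odd determinant, and all other determinants are even. A row in $Z$ is parallel to rows of at most one $P_i$.

\smallskip
\emph{Case 1: all $P_i$ are nonempty.} Their sizes add up in pairs to $8$, $12$ or $16$. Let $a\leq b\leq c$ and $z$ be the numbers of rows in the $P_i$ and in $Z$. These are the sizes of the four sets, one of them lowered by one. By \eqref{eq:cb},
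\[
4\Delta\geq ab+ac+bc+4z(a+b).
\]
The table lists the possible sizes of the $P_i$ and the least value of this bound.
\[
\begin{array}{|c|c||c|c||c|c|}
\hline
4,4,4&376&2,6,10&244&4,8,8&272\\
2,6,6&328&4,4,12&208&6,6,10&204\\
4,4,8&292&6,6,6&348&8,8,8&176\\\hline
\end{array}
\]
Since $4\Delta\leq196$, the sizes are $8,8,8$. If the rows in some $P_i$ are not all parallel, they contribute at least $6\cdot4$ more, and $4\Delta\geq200$. Otherwise $4\Delta$ is a sum of $176$ odd squares, so $\Delta$ is even and at least $44$. Both are impossible.

\smallskip
\emph{Case 2: exactly $P_1$ and $P_2$ are nonempty.} Then $P_1$, $P_2$ and $Z$ are words. If $Z\neq\emptyset$ they are octads, and $4\Delta\geq7\cdot7+4\cdot7\cdot7>196$. So $Z=\emptyset$, and the number $n$ of rows in $P_1$ is one of $7,8,11,12,15,16$. We can write
\[
\Delta=\tfrac14n(23-n)+2R+V_1+V_2.
\]
Here $4V_i$ is the part of \eqref{eq:cb} coming from pairs inside $P_i$, and $8R$ is the sum of $\det(u,v)^2-1$ over rows $u$ in $P_1$ and $v$ in $P_2$. The integer $V_1$ is $0$ or at least $n-1$, and $V_2$ is $0$ or at least $22-n$. We have $\Delta\geq28$, so $\Delta$ is odd.

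Suppose first that every row $u$ in $P_1$ satisfies $|\det(u,v)|\geq3$ for some row $v$ in $P_2$. Then $R\geq n$. As $\Delta\leq49$ is odd, this forces $n=7$, $V_2=0$ and $V_1=7$. So at most seven pairs of rows in $P_1$ are not parallel, which means that six of the seven rows are parallel. Then $V_1$ is a multiple of a sum of six odd squares, hence even, which is absurd.

The same applies with $P_1$ and $P_2$ exchanged. So each $P_i$ contains a row having determinant $\pm1$ with all rows of the other set. Take these two rows as a basis of $\Z^2$. Up to sign, the rows in $P_1$ become $(1,2s_i)$ and those in $P_2$ become $(2t_k,1)$. If some $s_i$ and some $t_k$ are nonzero, then $V_1+V_2\geq21$ and $R\geq1$, so $\Delta\geq51$. We may therefore assume that all $t_k$ vanish, and then
\[
\Delta=\tfrac14n(23-n)+V,\qquad V=\sum_{i<k}(s_i-s_k)^2=n\sum s_i^2-\Bigl(\sum s_i\Bigr)^2.
\]
For $n=7$ or $15$ this is even. If the $s_i$ differ by at most one, then $V=t(n-t)$ for some $t$, and otherwise $V\geq2n$. For $n=8$ we also have $V\equiv0,4,7\bmod8$. The values $\Delta\leq49$ are thus among
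\[
30,37,42,45,46\ \ (n=8),\qquad33,43,44\ \ (n=11,12),\qquad28,43\ \ (n=16).
\]
None is in $\E$.

\smallskip
\emph{Case 3: at most one $P_i$ is nonempty.} After a change of basis all $y_i$ are even. Put $v_i=(x_i,y_i/2)$, so that $\Delta=\sum_{i<k\leq23}\det(v_i,v_k)^2$. Let $\mu\leq22$ be the size of a largest set of parallel vectors among $v_1,\dots,v_{23}$. Counting nonparallel pairs gives $\Delta\geq23(23-\mu)/2$ and $\Delta\geq\mu(23-\mu)$. Hence $\mu$ is $21$ or $22$.

Write these $\mu$ vectors as $\alpha_iv$ with $v$ primitive. Put $M=\sum\alpha_i^2$, and let $e$ be the number of even $\alpha_i$. If all $x_i$ were even, we would have $\Delta\geq4\cdot22$. So at least eight $x_i$ are odd, the first coordinate of $v$ is odd, and $\alpha_i\equiv x_i\bmod2$. Recall that the set where $x$ is even is a word.

If $\mu=21$, then $e=0$ or $e\geq5$, so $M=21$ or $M\geq29$. We have $\Delta=M(s^2+t^2)+k^2$ for integers $s,t,k$ with $st\neq0$. Therefore $\Delta\in\{42,43,46\}$.

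If $\mu=22$, then $\Delta$ is $M$ times a nonzero square, so $\Delta=M$. Now $e\in\{0,6,7,8\}$ or $e\geq10$.
\begin{itemize}
\item For $e=0$ we get $M\in\{22,30,38,46\}$.
\item For $e=6,8$ the number $M$ is even and at least $40$.
\item For $e=7$ we get $M=43$ or $M\geq51$.
\item For $e\geq10$ we get $M\geq52$.
\end{itemize}
Again no value is in $\E$.
\end{proof}
\end{lem}

Lemmas \ref{lem:h4}, \ref{lem:h3} and \ref{lem:h2} leave no possibility for $N$, and Proposition \ref{prop:21} follows.

\section{The classification}\label{sec:main}

It remains to treat large determinants in rank $21$ and to assemble the results.

\subsection{Large determinants}

Let $K$ have rank $k\geq5$. Siegel's theorem \cite{sie} states that the number of roots, averaged over the lattices $K'$ in the genus of $K$ with weights $1/|O(K')|$, is
\begin{equation}\label{eq:siegel}
\frac{(2\pi)^{k/2}}{\Gamma(k/2)\sqrt{\det K}}\prod_p\alpha_p .
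\end{equation}
Here $\alpha_p$ is the density at $1$ of the function $x^2/2$ on $K\otimes\Z_p$.

\begin{prop}\label{prop:large}
Let $\Delta>5800$ be either a nonsquare or the square of a prime. Then $\Delta$ occurs.
\begin{proof}
We first find a ternary lattice $C$ of determinant $2\Delta$. For any positive nonsquare $\Delta$, Dirichlet's theorem gives a prime $q\equiv3\bmod4$ with $\left(\frac{\Delta}{q}\right)=-1$. Then $\Delta=cq-t^2$ for some integers $c,t$, and we take
\[
\begin{pmatrix}2&1&0\\1&(q+1)/2&t\\0&t&2c\end{pmatrix}.
\]
If $\Delta=p^2$, start with a ternary lattice $C_0$ of determinant $2p$. The lattice $C_0^\vee\cap p^{-1}C_0$, with its form multiplied by $p$, is even of determinant $2p^2$.

By Lemma \ref{lem:nik}, $C$ embeds primitively in a Niemeier lattice. Its complement $K$ has rank $21$, determinant $2\Delta$ and $l_p(K)\leq3$ for all $p$. So each $K\otimes\Z_p$ has an even unimodular orthogonal summand of rank $18$. The density of $x^2/2$ on this summand, at a $p$-adic integer of valuation $v$, is
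\[
(1-\chi p^{-9})\sum_{i=0}^v(\chi p^{-8})^i,\qquad\chi=\pm1,
\]
see \cite{sie}. The number $\alpha_p$ is an average of such densities over the complementary summand. Hence $\prod\alpha_p\leq\zeta(8)\zeta(9)<1.01$.

Since $(2\pi)^{21/2}/\Gamma(21/2)<213$, the average \eqref{eq:siegel} is less than $213\cdot1.01/\sqrt{11600}<2$. Roots come in pairs, so some lattice in the genus of $K$ has none.
\end{proof}
\end{prop}

\subsection{Main results}

\begin{thm}\label{thm:22}
The set $\D_{23}$ consists of the even integers $d\geq4$. The set $\D_{22}$ consists of the positive integers $d\equiv0,3\bmod4$ other than $3,4,7,8,11,19,43$.
\begin{proof}
Lemma \ref{lem:pad}, applied to $w$ and $f$, gives vectors of $\Lambda$ of every even square $d\geq4$. These $d$ lie in $\D_{23}$ by Lemma \ref{lem:imprim}. A lattice of rank $23$ and determinant $2$ is the complement of a root in a Niemeier lattice, by Lemma \ref{lem:nik}, so it has $20h+6$ roots.

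In rank $22$, existence follows from Examples \ref{ex:leech2} and \ref{ex:n2}, and nonexistence from Proposition \ref{prop:22}.
\end{proof}
\end{thm}

\begin{thm}\label{thm:21}
There is a rootless even lattice of rank $21$ and determinant $d$ if and only if $d=2\Delta$ for a positive integer $\Delta\notin\E$.
\begin{proof}
Necessity is Proposition \ref{prop:21}. Let $\Delta\notin\E$. The following table covers all $\Delta\not\equiv1\bmod24$.
\[
\begin{array}{|c|l|l|}
\hline
\text{class of }\Delta&\text{values outside }\E&\text{Examples}\\\hline
0\bmod8&16,24,32,\ 40+8j&\ref{ex:leech3},\ \ref{ex:tworoots}\\
2\bmod8&18,34,42,50,\ 58+8j&\ref{ex:leech3},\ \ref{ex:tworoots},\ \ref{ex:split}\\
3\bmod8&27,\ 43+8j&\ref{ex:leech3},\ \ref{ex:tworoots}\\
4\bmod8&28,36,44,\ 52+8j&\ref{ex:leech3},\ \ref{ex:tworoots},\ \ref{ex:split}\\
5\bmod8&37+8j&\ref{ex:split}\\
6\bmod8&22+8j&\ref{ex:tworoots}\\
7\bmod8&55+8j&\ref{ex:tworoots}\\
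9\bmod24&33+24j&\ref{ex:split}\\
17\bmod24&65+24j&\ref{ex:split}\\\hline
\end{array}
\]
Let $\Delta\equiv1\bmod24$. The value $25$ appears in Example \ref{ex:leech3}, so we may assume $\Delta\geq73$. If $\left(\frac{\Delta}{5}\right)\neq1$, then $\Delta\equiv25,7,13\bmod30$, and the same example applies. If $\left(\frac{\Delta}{7}\right)\neq1$ or $\left(\frac{\Delta}{11}\right)\neq1$, we use Example \ref{ex:seven} or Example \ref{ex:split}. We are left with
\begin{equation}\label{eq:left}
\Delta\equiv1,121,169,289,361,529\bmod840,\qquad\left(\tfrac{\Delta}{11}\right)=1.
\end{equation}

The nonsquares $\Delta\leq5800$ satisfying \eqref{eq:left} are $2641$, $2689$, $3529$, $4321$ and $5569$. They occur by Example \ref{ex:prod}. Larger nonsquares occur by Proposition \ref{prop:large}.

A square $\Delta>1$ satisfying \eqref{eq:left} is divisible by $p^2$ for some prime $p\geq13$. By Lemma \ref{lem:imprim} it is enough to show that $p^2$ occurs. For $p\equiv3\bmod4$ this is Example \ref{ex:prod}. For $p\equiv1\bmod4$ it is Example \ref{ex:squares} if $p\leq73$, and Proposition \ref{prop:large} otherwise.
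\end{proof}
\end{thm}

\begin{cor}\label{cor:sym}
The following hold:
\begin{itemize}
\item $\D_{23}=\D_1$.
\item $\D_{22}$ is the disjoint union of $\D_2$ and $\{67,163\}$.
\item $\D_3\subset\D_{21}$, and $118\in\D_{21}\setminus\D_3$.
\end{itemize}
In particular the sets $\D_k$ are not symmetric under $k\mapsto24-k$.
\begin{proof}
The first claim is immediate. A positive $d\equiv0,3\bmod4$ lies outside $\D_2$ exactly when every positive binary form of discriminant $-d$, primitive or not, is equivalent to the principal form. This means that $-d$ is fundamental of class number one. By the theorem of Heegner, Baker and Stark \cite{sta}, these $d$ are $3,4,7,8,11,19,43,67,163$. So the second claim follows from Theorem \ref{thm:22}. The third follows from Lemma \ref{lem:tern} and Theorem \ref{thm:21}.
\end{proof}
\end{cor}

\begin{oss}
A rootless lattice of rank $22$ and determinant $67$ or $163$, or of rank $21$ and determinant $118$, does not embed in the Leech lattice. Indeed the determinant is squarefree, so an embedding would be primitive, and its complement would contradict Corollary \ref{cor:sym}. Examples \ref{ex:n2} and \ref{ex:tworoots} realize all three determinants inside $N_0$.
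\end{oss}

\end{document}
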